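\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\T}{{\mathfrak S}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\par \vspace{0.3cm} \noindent{\sc Proof:} \ignorespaces}%
{\nolinebreak\hfill $\square$\par \medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak}

\begin{document}

\sloppy

\title{CPA contraction metrics for periodic orbits:\\ a short proof using finite-time contraction}
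\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giesl and Hafstein characterised exponentially stable periodic orbits of time-periodic differential equations by a semidefinite optimization problem. Its feasible points are continuous piecewise affine (CPA) contraction metrics, and it is feasible on all sufficiently fine triangulations of a compact subset of the basin of attraction.

We give a short, self-contained proof of both directions. Each passes through the same property: at one fixed time, the derivative of the solution with respect to the initial value has norm less than one on a compact set. This property yields the periodic orbit through a Cauchy sequence, and a feasible point through an integral over a bounded interval and the mean value theorem. No converse theorem, Floquet normal form, improper integral or second derivative of a metric is needed.
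\end{abstract}

\section{Introduction}

This paper concerns the equation $\dot{x}=f(t,x)$, $x\in\R^n$, with a right-hand side of period $T>0$ in $t$. The task is to certify that a given set contains exactly one periodic orbit and lies in its basin of attraction.

{\bf Lyapunov functions} provide such certificates once the orbit has been located. {\bf Contraction metrics} compare neighbouring solutions with each other, and so can be sought while the orbit is still unknown; see \cite{review} for a survey.

\step{Contraction metrics}

A contraction metric is a positive definite matrix-valued function $M(t,x)$ for which
$$M\,D_xf+(D_xf)^TM+M'$$
is negative definite, where $M'$ is the derivative along solutions. Criteria of this type originate with Borg \cite{borg}. For time-periodic equations, Giesl \cite{zaa} proved that the criterion is sufficient and necessary for an exponentially stable periodic orbit.

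\step{The theorem of Giesl and Hafstein}

In \cite{GH}, $M$ is taken to be continuous and piecewise affine (CPA) on a triangulation, and the criterion is replaced by finitely many linear matrix inequalities at the vertices. The main result is that this semidefinite optimization problem characterises stable periodic orbits. It consists of three statements, numbered here as in the arXiv version.
\begin{enumerate}
\item A contraction metric on a compact, connected, positively invariant set, even one having only a forward orbital derivative, gives a unique exponentially stable periodic orbit attracting that set \cite[Theorem 3.4]{GH}.
\item Every feasible point defines such a metric \cite[Theorem 4.18]{GH}.
\item For a compact subset of the basin of an exponentially stable periodic orbit, the problem is feasible on all sufficiently fine triangulations \cite[Theorem 5.1]{GH}.
\end{enumerate}
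We prove all three. One constant in the optimization problem has to be adjusted when $n>64$, because the second statement fails in high dimensions with the printed value; see Remarks \ref{constant} and \ref{example}.

\step{Earlier proofs and the present one}

In \cite{GH}, the first statement is obtained by modifying the proof in \cite{zaa}. The third rests on the converse theorem of \cite{zaa}, on $C^2$ regularity of the metric constructed there, and on Taylor estimates involving the inverse shape matrices of the simplices. For periodic orbits of autonomous systems, a metric is built in \cite{converse} from a Floquet normal form and then extended to the basin.

The closest later work treats equilibria. Giesl and Wendland \cite{GW} represent a metric by an integral over $[0,\infty)$ and prove its smoothness. Giesl, Hafstein and Mehrabinezhad approximate this metric by collocation and verify a CPA interpolant using $C^2$ bounds \cite{GHM1}; in \cite{GHM2} they approximate the integral by truncation and quadrature.

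For the third statement we also use an integral, but over a bounded interval, and we compare it with no limiting object. It is a contraction metric by an exact identity, and it is $C^1$ because its integrand is. This regularity suffices, since the partial derivatives of a CPA function on the triangulation of \cite{GH} are difference quotients. For the first statement we differentiate the metric only along the variational equation. The nonlinear part of the argument then involves a single map and the Euclidean norm.

The individual devices are known, and our contribution is the short route they give to the full theorem. Integration over a bounded interval is classical in converse Lyapunov theory \cite[Theorem 4.14]{khalil}; for recent related constructions along the variational equation see \cite{vaidya} and \cite[Appendix B.1]{avram}. Difference quotients on this triangulation appear in the linear programs for Lyapunov functions of \cite{marinosson}. Our existence argument is a version of Edelstein's periodic point theorem for local contractions \cite{edelstein}, and the contraction principle is applied to period maps in \cite{RBS}. The estimate in Section \ref{sound} follows the plan of \cite{GH}.

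Section \ref{prelim} fixes notation and lists the textbook facts that we use. Sections \ref{suff}, \ref{sound} and \ref{feasible} prove the three statements in the order above, and Corollary \ref{equiv} combines them.

\section{Preliminaries}\label{prelim}

The phase space is the cylinder $S^1_T\times\R^n$, where $S^1_T=\R/T\mathbb Z$. Its points are written $z=(t,x)$, with $x_0:=t$ and $\partial_l:=\partial/\partial x_l$. Sets and functions on the cylinder are identified with their $T$-periodic lifts to $\R^{n+1}$. We assume that $f$ and $J:=D_xf$ are continuous and, as in \cite{GH}, that solutions exist for all positive times. In Sections \ref{sound} and \ref{feasible} we assume $f\in C^2$. We put $\tf=(\tf_0,\ldots,\tf_n):=(1,f)$.

The symbol $\|\cdot\|$ denotes the Euclidean norm and the induced matrix norm, and $\|X\|_{max}:=\max_{i,j}|X_{ij}|$. Thus $\|X\|\le n\|X\|_{max}$ for $X\in\R^{n\times n}$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite.

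Let $S_\theta z=(t+\theta,S^x_\theta z)$ be the semiflow, and let $\Phi(\theta,z):=D_xS^x_\theta(z)$. The function $\Phi$ is continuous, and it is $C^1$ if $f\in C^2$ \cite[Chapter V]{hartman}. Its values are invertible, $\Phi(0,z)=I$, and
\begin{equation}\label{cocycle}
\partial_\theta\Phi(\theta,z)=J(S_\theta z)\Phi(\theta,z),\qquad
\Phi(s+\theta,z)=\Phi(s,S_\theta z)\Phi(\theta,z).
\end{equation}

A periodic orbit $\Omega$ is the orbit of a point $p$ with $S_\omega p=p$ for some $\omega>0$, necessarily a multiple of $T$. The largest real part of its Floquet exponents is
\begin{equation}\label{floquet}
-\nu_0=\lim_{k\to\infty}\frac{1}{k\omega}\ln\|\Phi(k\omega,p)\|,\qquad\mbox{where }\Phi(k\omega,p)=\Phi(\omega,p)^k .
\end{equation}
Like \cite{GH}, we use the standard characterisation that $\Omega$ is exponentially stable if and only if $\nu_0>0$; see \cite[Section 2.4]{chicone} for Floquet theory. In that case:
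\begin{enumerate}
\item[(S1)] Every neighbourhood $U$ of $\Omega$ contains an open neighbourhood $V$ of $\Omega$ with $S_\theta V\subset U$ for all $\theta\ge0$, and the basin $A(\Omega):=\{z:\dist(S_\theta z,\Omega)\to0\mbox{ as }\theta\to\infty\}$ is open.
\item[(S2)] $\Phi(\theta,z)\to0$ as $\theta\to\infty$, uniformly for $z\in\Omega$.
\end{enumerate}
Property (S1) is linearised stability: an iterate of the return map has a derivative of norm less than one at $p$, and so contracts a ball around $p$. Property (S2) follows from $\Phi(\theta,S_sp)=\Phi(r,p)\Phi(\omega,p)^k\Phi(s,p)^{-1}$, where $\theta+s=k\omega+r$ and $r,s\in[0,\omega]$.

\section{A contraction metric yields a unique stable periodic orbit}\label{suff}

\begin{definition}[Riemannian metric]\label{Riem}
A Riemannian metric on an open or positively invariant set is a continuous function $M$ with symmetric, positive definite values whose forward orbital derivative
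$$M'_+(z):=\lim_{\theta\to0^+}\frac{M(S_\theta z)-M(z)}{\theta}$$
exists at every point of the set. We write
$$\cL M:=MJ+J^TM+M'_+,\qquad L_M(z):=\max_{w^TM(z)w=1}\tfrac12\,w^T\cL M(z)\,w.$$
\end{definition}

Thus $L_M\le-\nu$ means $\cL M\preceq-2\nu M$. By (\ref{cocycle}) and the product rule for right derivatives,
\begin{equation}\label{product}
\frac{d^+}{d\theta}\Big[\Phi(\theta,z)^TM(S_\theta z)\Phi(\theta,z)\Big]=\Phi(\theta,z)^T\,\cL M(S_\theta z)\,\Phi(\theta,z).
\end{equation}

The next theorem is \cite[Theorem 3.4]{GH} without its Lipschitz and integrability hypotheses on $M$.

\begin{theorem}\label{borg}
Let $G\subset S^1_T\times\R^n$ be non-empty, compact, connected and positively invariant. Let $M$ be a Riemannian metric on $G$ with $L_M\le-\nu<0$.

Then $G$ contains exactly one periodic orbit $\Omega$. This orbit is exponentially stable, $G\subset A(\Omega)$, and $-\nu_0\le-\nu$.
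\end{theorem}

\begin{proof}
\step{Step 1: Decay of $\Phi$}
For $z\in G$ and $w\in\R^n$, the function $\theta\mapsto e^{2\nu\theta}w^T\Phi(\theta,z)^TM(S_\theta z)\Phi(\theta,z)w$ is continuous and, by (\ref{product}), has a non-positive right derivative. Hence it is non-increasing. As $M$ and $M^{-1}$ are bounded on $G$, there is a constant $c$ with
$$\|\Phi(\theta,z)\|\le ce^{-\nu\theta}\qquad\mbox{for all }z\in G,\ \theta\ge0.$$
By (\ref{floquet}), every periodic orbit in $G$ satisfies $-\nu_0\le-\nu$ and is exponentially stable.

\step{Step 2: Every point of $G$ is attracted by a periodic orbit in $G$}
Choose a positive multiple $\tau$ of $T$ with $ce^{-\nu\tau}<\frac12$. By compactness there is a $\delta>0$ such that $\|\Phi(\tau,(t,y))\|\le\frac12$ whenever $(t,x)\in G$ and $\|y-x\|\le\delta$.

Fix $z=(t,x)\in G$, and put $g:=S^x_\tau(t,\cdot)$ and $y_k:=g^k(x)$. Then $(t,y_k)=S_{k\tau}z\in G$. The sequence $(y_k)$ is bounded, so $\|y_{j+m}-y_j\|\le\delta$ for some $j,m\ge1$. The mean value inequality for $g$ and induction give
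$$\|y_{k+m}-y_k\|\le2^{j-k}\delta\qquad\mbox{for all }k\ge j.$$
Hence $(y_{im})_{i\in\N}$ is a Cauchy sequence. Its limit $y$ satisfies $g^m(y)=y$ and $(t,y)\in G$, so $(t,y)$ lies on a periodic orbit in $G$. By Step 1 and (S1), the basin of this orbit is open. It therefore contains $S_{im\tau}z$ for large $i$, and hence it contains $z$.

\step{Step 3: Uniqueness}
The basins of the periodic orbits in $G$ are open and pairwise disjoint, each of them meets $G$, and together they cover $G$. Since $G$ is connected, there is exactly one.
\end{proof}

\begin{remark}\rm
The minimal period $\omega$ of $\Omega$ may be a proper multiple of $T$. If the lift of $G$ to $\R^{n+1}$ is connected, then $\omega=T$. Indeed, the theorem then applies on $S^1_\omega\times\R^n$, where $\Omega$ lifts to $\omega/T$ distinct periodic orbits.
\end{remark}

\section{Feasible points of the optimization problem are contraction metrics}\label{sound}

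From now on $f\in C^2(S^1_T\times\R^n,\R^n)$. We recall the triangulation and the optimization problem of \cite{GH}, and then pass from the inequalities at the vertices to an inequality at all points.

\subsection{The triangulation}

Fix $s_0=1$ and $s_1,\ldots,s_n>0$, and let $\rho:=2^{-K}T$ with $K\in\N_0$. The hyperplanes $x_l\in\rho s_l\mathbb Z$ divide $\R^{n+1}$ into boxes. In each box, start at the corner where $t,|x_1|,\ldots,|x_n|$ are smallest and walk along $n+1$ edges to the opposite corner. The corners visited by such a walk span a simplex. All these simplices form the reflected Freudenthal triangulation, see \cite{freudenthal} and \cite[Chapter 4]{marinosson}: they cover $\R^{n+1}$, meet in common faces, and are permuted by the shift $t\mapsto t+T$. Two properties are immediate.
\begin{enumerate}
\item[(T1)] Each simplex has an edge parallel to each coordinate vector $e_0,\ldots,e_n$.
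\item[(T2)] Each simplex has diameter $h:=\rho\,(s_0^2+\cdots+s_n^2)^{1/2}$, and its vertices are at distance $h/2$ from the centre of its box.
\end{enumerate}

For a compact set $\cC\subset S^1_T\times\R^n$, let $\cT_K^\cC$ consist of the simplices $\T_\nu$ that meet the interior $\cC^\circ$, and let $\cD_K$ be their union. There are finitely many of them modulo the period, and $\cC^\circ\subset\cD_K^\circ$.

Matrices prescribed at the vertices extend uniquely to a continuous function $M$ on $\cD_K$ that is affine on each simplex. On $\T_\nu$, the derivative $\partial_lM$ is a constant matrix $W^\nu_l$. If $[a,a+\rho s_le_l]$ is the edge given by (T1), then
\begin{equation}\label{quotient}
W^\nu_l=\frac{M(a+\rho s_le_l)-M(a)}{\rho s_l}.
\end{equation}
The vector $w^\nu_{ij}$ of \cite{GH} has the components $(W^\nu_l)_{ij}$, $l=0,\ldots,n$. For $z\in\T_\nu$ we set
$$\cL_\nu M(z):=M(z)J(z)+J(z)^TM(z)+\sum_{l=0}^n\tf_l(z)W^\nu_l .$$

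\subsection{The optimization problem}

Fix $\epsilon_0>0$. Let $B_\nu$ be the largest modulus on $\T_\nu$ of a second partial derivative of a component of $f$ with respect to $(t,x)$. If $f\in C^3$, define $B_{3,\nu}$ in the same way with third derivatives.

\step{Variables}
These are a symmetric $n\times n$ matrix $M(z_k)$ for each vertex $z_k$, and numbers $C_\nu,D_\nu\ge0$ for each simplex.

\step{Constraints}
For every $\T_\nu=\co(z_0,\ldots,z_{n+1})\in\cT_K^\cC$ and $k=0,\ldots,n+1$:
\begin{enumerate}
\item {\bf Periodicity.} Vertices that coincide on the cylinder carry the same matrix.
\item {\bf Upper bound.} $M(z_k)\preceq C_\nu I$.
\item {\bf Derivative bound.} $\|W^\nu_l\|_{max}\le D_\nu/(n+1)$ for $l=0,\ldots,n$.
\item {\bf Lower bound.} $M(z_k)\succeq\epsilon_0I$.
\item {\bf Contraction.} $\cL_\nu M(z_k)\preceq-(1+E_\nu)I$.
\end{enumerate}
Here $\gamma_n:=\max(\sqrt{n+1},\,n/8)$ and
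\begin{equation}\label{E}
E_\nu:=\begin{cases}
n\gamma_nB_\nu D_\nu h^2+2n^2(n+1)B_\nu C_\nu h&\mbox{if }f\in C^2,\\[1mm]
n\sqrt{n+1}\,(1+4n)B_\nu D_\nu h^2+2n^2(n+1)B_{3,\nu}C_\nu h^2&\mbox{if }f\in C^3.
\end{cases}
\end{equation}
For $f\in C^3$ either line may be used. All constraints are linear or semidefinite in the variables.

\begin{remark}\label{constant}\rm
The arXiv version of \cite{GH} prints $\sqrt{n+1}$ in place of $\gamma_n$, whereas Step 1 in the proof of its Lemma 4.16 arrives at $n+1$. Our problem is exactly the printed one if $n\le64$, and in every dimension if the $C^3$ formula is used. Since $\gamma_n\le n+1$, Theorem \ref{cpa} also holds with the value $n+1$. Theorem \ref{feas} holds with each of the three values.
\end{remark}

\subsection{From the vertices to all points}

\begin{theorem}\label{cpa}
Suppose that Constraints 1--5 hold. Put $\mu_{max}:=\max_{\cD_K}\|M\|$ and $C:=\max_\nu C_\nu$. Then the CPA function $M$ is a $T$-periodic, locally Lipschitz Riemannian metric on $\cD_K^\circ$, and there
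$$\cL M\preceq-I,\qquad L_M\le-\frac{1}{2\mu_{max}}\le-\frac{1}{2C}.$$
Along every solution in $\cD_K^\circ$, the function $M'_+$ is bounded and measurable. In particular, $\int_0^Tp(t)^TM'_+(t,x(t))p(t)\,dt$ is finite for every continuous $p\colon[0,T]\to\R^n$.
\end{theorem}

\begin{proof}
\step{Step 1: The orbital derivative}
The function $M$ is periodic, and $\epsilon_0I\preceq M\preceq C_\nu I$ on $\T_\nu$ by convexity. Being continuous with finitely many affine pieces, $M$ is Lipschitz on every ball in $\cD_K$.

Let $z\in\cD_K^\circ$. One simplex $\T_\nu$ contains $z+\tf(z)/j$ for infinitely many $j\in\N$. As it is closed and convex, it contains $z+\theta\tf(z)$ for all small $\theta\ge0$. Since $S_\theta z=z+\theta\tf(z)+o(\theta)$, the Lipschitz property gives
$$M(S_\theta z)=M(z)+\theta\sum_{l=0}^n\tf_l(z)W^\nu_l+o(\theta)\qquad\mbox{as }\theta\to0^+.$$
So $M'_+(z)$ exists and $\cL M(z)=\cL_\nu M(z)$. This formula also shows that $M'_+$ is bounded. Along a solution it is measurable, being a pointwise limit of continuous difference quotients.

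\step{Step 2: The interpolation error}
Write $z=\sum_k\lambda_kz_k$ as a convex combination of the vertices of $\T_\nu$. We drop the index $\nu$ from $B,B_3,C,D$ in this step. For a function $g$, put $\Delta g:=g(z)-\sum_k\lambda_kg(z_k)$.

The sum $\sum_k\lambda_k\|z_k-y\|^2$ is minimal at $y=z$, so by (T2) this minimum is at most $h^2/4$. Let $g$ be scalar, with second partial derivatives bounded by $b$ on $\T_\nu$. In its Taylor expansions about $z$ the linear terms cancel, and so
\begin{equation}\label{taylor}
|\Delta g|\le\frac b2\sum_k\lambda_k\|z_k-z\|_1^2\le\frac{n+1}{8}\,bh^2 .
\end{equation}
Since $M$ is affine on $\T_\nu$ and $\tf_0=1$,
$$\Delta(\cL_\nu M)=Q+Q^T+\sum_{l=1}^n(\Delta f_l)W^\nu_l,\qquad Q:=\sum_k\lambda_kM(z_k)\big(J(z)-J(z_k)\big).$$
By (\ref{taylor}) and Constraint 3, the sum over $l$ has norm at most $n^2BDh^2/8$. The mean value theorem gives $\|J(z)-J(z_k)\|\le n\sqrt{n+1}\,Bh$, and therefore $\|Q\|\le n\sqrt{n+1}\,BCh$. If $f\in C^3$, we can also write
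$$Q=M(z)\,\Delta J+\sum_k\lambda_k\big(M(z_k)-M(z)\big)\big(J(z)-J(z_k)\big).$$
Here $\|M(z_k)-M(z)\|\le nDh/\sqrt{n+1}$ by Constraint 3, and (\ref{taylor}) applies to the entries of $J$. Hence $\|Q\|\le n(n+1)B_3Ch^2/8+n^2BDh^2$. Altogether,
$$\|\Delta(\cL_\nu M)\|\le\begin{cases}
\frac18n^2BDh^2+2n\sqrt{n+1}\,BCh&\mbox{if }f\in C^2,\\[1mm]
\frac{17}8n^2BDh^2+\frac14n(n+1)B_3Ch^2&\mbox{if }f\in C^3,
\end{cases}$$
and each line is at most the corresponding line of (\ref{E}).

\step{Step 3: Contraction}
Steps 1 and 2 and Constraint 5 give
$$\cL M(z)\preceq\sum_k\lambda_k\cL_\nu M(z_k)+E_\nu I\preceq-I\preceq-\frac{M(z)}{\mu_{max}}.$$
Together with $\mu_{max}\le\max_\nu C_\nu$, this proves the bounds on $L_M$.
\end{proof}

By Theorem \ref{borg}, the number $-1/(2C)$ bounds the real parts of the Floquet exponents. This is why $C$ is proposed as an objective function in \cite{GH}.

The following example explains the change of constant and is not used later.

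\begin{remark}\label{example}\rm
Theorem \ref{cpa} is false for $n=2000$ if $\gamma_n$ is replaced by $\sqrt{n+1}$. Let $m=1000$, $x=(y,u)\in\R^m\times\R^m$, $T=2$ and $K=\epsilon_0=1$. Take $s_l=1$ in the $y$-directions and $s_l=\beta^2$ in the $u$-directions, with $\beta>0$ small. Let $\cC$ be the single simplex
$$1\ge t\ge y_1\ge\cdots\ge y_m\ge u_1/\beta^2\ge\cdots\ge u_m/\beta^2\ge0 .$$
With $Y:=\sum_iy_i$, the polynomial $q(y):=Y(m-Y)-m^2(y_1-y_m)$ is non-positive at the vertices. It equals $m^2/4$ at the centre of the box, which belongs to $\cC$. Let $H$ be the $n\times n$ matrix of ones, let $\mathbf 1=(1,\ldots,1)\in\R^m$, and define on $\cC$
$$f:=-\alpha\,(y,u)+\beta q(y)\,(0,\mathbf 1),\qquad M:=I+\beta^{-1}(u_1+\cdots+u_m)H.$$
Outside $\cC$, the function $f$ may be chosen to be only $C^2$.

Constraints 1--4 hold with $C_\nu=2$ and $D_\nu=(n+1)/\beta$, and $B_\nu=2\beta$. As $\beta\to0$, the first line of (\ref{E}) with $\sqrt{n+1}$ in place of $\gamma_n$ tends to $E:=2n(n+1)^{3/2}(m+1)<3.6\cdot10^{11}$. For $2\alpha=E+2$ we have
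$$\cL_\nu M=-(E+2)I+mq(y)H+O(\beta)\qquad\mbox{on }\cC,$$
so Constraint 5 holds for small $\beta$. However, at the centre $mq(y)H$ has the eigenvalue $nm^3/4=5\cdot10^{11}$. Hence $\cL M$ has a positive eigenvalue at nearby points of $\cC^\circ$.
\end{remark}

\section{The optimization problem is feasible on fine triangulations}\label{feasible}

The following theorem contains \cite[Theorem 5.1]{GH}. There, $\cC$ is in addition required to contain $\Omega$ and to be the closure of its connected interior.

\begin{theorem}\label{feas}
Let $f\in C^2$, let $\Omega$ be an exponentially stable periodic orbit, let $\cC\subset A(\Omega)$ be compact, and let $\epsilon_0>0$.

Then there is an $h^*>0$ such that Constraints 1--5 are feasible on $\cT_K^\cC$ whenever $h\le h^*$, and hence for all sufficiently large $K$. Moreover, one can take $C_\nu=C$ and $D_\nu=D$ with constants independent of $\nu$ and $K$.
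\end{theorem}

\begin{proof}
\step{Step 1: One contraction time for all of $\cC$}
By (S2) there is a $\sigma>0$ such that the open set $U:=\{z:\|\Phi(\sigma,z)\|<\frac12\}$ contains $\Omega$. Choose $V$ as in (S1). The open sets $S_\theta^{-1}(V)$, $\theta\ge0$, cover $\cC$, so finitely many of them do. If $\theta_0$ is the largest of the corresponding times, then $S_\theta\cC\subset U$ for all $\theta\ge\theta_0$. By (\ref{cocycle}),
$$\|\Phi(\theta_0+k\sigma,z)\|\le2^{-k}\|\Phi(\theta_0,z)\|\qquad\mbox{for all }z\in\cC,\ k\in\N.$$
Thus there is a $\tau>0$ with $\|\Phi(\tau,\cdot)\|<1$ on $\cC$. By continuity, this inequality also holds on the compact set $\cC^*:=\{z:\dist(z,\cC)\le d\}$ for some $d>0$.

\step{Step 2: A $C^1$ metric}
For $\kappa>0$ define
$$P(z):=\kappa\int_0^\tau\Phi(s,z)^T\Phi(s,z)\,ds .$$
This is a $C^1$ function on the cylinder with symmetric, positive definite values. By (\ref{cocycle}),
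$$\Phi(\theta,z)^TP(S_\theta z)\Phi(\theta,z)=\kappa\int_\theta^{\theta+\tau}\Phi(s,z)^T\Phi(s,z)\,ds .$$
Differentiating at $\theta=0$ and using (\ref{product}), we obtain
$$\cL P(z)=\kappa\big(\Phi(\tau,z)^T\Phi(\tau,z)-I\big),$$
which is negative definite on $\cC^*$. By compactness we can fix $\kappa$ so large that $P\succeq\epsilon_0I$ and $\cL P\preceq-2I$ on $\cC^*$.

\step{Step 3: The values of $P$ at the vertices are feasible}
Let $h\le d$, so that $\cD_K\subset\cC^*$. Put $M(z_k):=P(z_k)$ at all vertices, and
$$C_\nu=C:=\max_{\cC^*}\|P\|,\qquad D_\nu=D:=(n+1)\max_l\max_{\cC^*}\|\partial_lP\|_{max}.$$
Constraints 1, 2 and 4 hold. By (\ref{quotient}) and the mean value theorem, each entry of $W^\nu_l$ equals the corresponding entry of $\partial_lP$ at some point of $\T_\nu$. This gives Constraint 3. Since the $\partial_lP$ are uniformly continuous on $\cC^*$, it also shows that
$$\cL_\nu M(z_k)-\cL P(z_k)=\sum_{l=0}^n\tf_l(z_k)\big(W^\nu_l-\partial_lP(z_k)\big)$$
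tends to zero as $h\to0$, uniformly over all simplices and their vertices. So does $E_\nu$, because $C$ and $D$ are fixed and the derivatives of $f$ in (\ref{E}) are bounded on $\cC^*$. Choose $h^*\le d$ such that both have norm at most $\frac12$ for $h\le h^*$. Then
$$\cL_\nu M(z_k)+(1+E_\nu)I\preceq\big(-2+\tfrac12+1+\tfrac12\big)I=0,$$
which is Constraint 5.
\end{proof}

The threshold $h^*$ does not depend on $s_1,\ldots,s_n$, since no bound on the shape of the simplices was used. Combining the three theorems gives the characterisation.

\begin{corollary}\label{equiv}
Let $f\in C^2$ and $\epsilon_0>0$, and let $G\subset S^1_T\times\R^n$ be non-empty, compact, connected and positively invariant. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ lies in the basin of attraction of an exponentially stable periodic orbit $\Omega$.
\item[(b)] For some compact $\cC$ with $G\subset\cC^\circ$, the optimization problem on $\cT_K^\cC$ is feasible for all sufficiently large $K$.
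\item[(c)] For some compact $\cC$ with $G\subset\cC^\circ$, it is feasible for one $K$.
\end{enumerate}
In this case $\Omega$ is the only periodic orbit in $G$, and every feasible point gives the bound $-\nu_0\le-1/(2\max_\nu C_\nu)$.
\end{corollary}

\begin{proof}
If (a) holds, the open set $A(\Omega)$ contains a compact neighbourhood $\cC$ of $G$, and Theorem \ref{feas} gives (b). Clearly (b) implies (c). If (c) holds, then $G\subset\cD_K^\circ$, and Theorems \ref{cpa} and \ref{borg} give (a) and the remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{avram} F. Avram, Threshold networks: global convergence, arbitrary multistability, and cusp bifurcations, arXiv:2611.41786 (2026).

\bibitem{borg} G. Borg, A condition for the existence of orbitally stable solutions of dynamical systems, \emph{Kungl. Tekn. H\"ogsk. Handl.} 153 (1960).

\bibitem{chicone} C. Chicone, \emph{Ordinary Differential Equations with Applications}, 2nd ed., Springer, 2006.

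\bibitem{edelstein} M. Edelstein, On fixed and periodic points under contractive mappings, \emph{J. London Math. Soc.} 37 (1962), 74--79.

\bibitem{freudenthal} H. Freudenthal, Simplizialzerlegungen von beschr\"ankter Flachheit, \emph{Ann. of Math.} 43 (1942), 580--582.

\bibitem{zaa} P. Giesl, On the basin of attraction of limit cycles in periodic differential equations, \emph{Z. Anal. Anwend.} 23 (2004), 547--576.

\bibitem{converse} P. Giesl, Converse theorem on a contraction metric for a periodic orbit, arXiv:1808.02689 (2018).

\bibitem{GH} P. Giesl and S. Hafstein, Construction of a CPA contraction metric for periodic orbits using semidefinite optimization, \emph{Nonlinear Anal.} 86 (2013), 114--134; arXiv:1211.3022.

\bibitem{review} P. Giesl, S. Hafstein and C. Kawan, Review on contraction analysis and computation of contraction metrics, arXiv:2203.01367 (2022).

\bibitem{GHM1} P. Giesl, S. Hafstein and I. Mehrabinezhad, Computation and verification of contraction metrics for exponentially stable equilibria, arXiv:1909.10334 (2019).

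\bibitem{GHM2} P. Giesl, S. Hafstein and I. Mehrabinezhad, Contraction metrics by numerical integration and quadrature: uniform error estimate, in \emph{Proceedings of ICINCO 2023}, Vol. 1, SciTePress, 196--205.

\bibitem{GW} P. Giesl and H. Wendland, Construction of a contraction metric by meshless collocation, \emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019), 3843--3863.

\bibitem{hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{khalil} H. K. Khalil, \emph{Nonlinear Systems}, 3rd ed., Prentice Hall, 2002.

\bibitem{marinosson} S. Marin\'osson, \emph{Stability Analysis of Nonlinear Systems with Linear Programming: A Lyapunov Functions Based Approach}, PhD thesis, Gerhard-Mercator-Universit\"at Duisburg, 2002.

\bibitem{RBS} G. Russo, M. di Bernardo and E. D. Sontag, Global entrainment of transcriptional systems to periodic inputs, arXiv:0907.0017 (2009).

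\bibitem{vaidya} U. Vaidya, Data-to-Certificates (D2C): Koopman supereigenfunctions for stability, safety, and control, arXiv:2610.00178 (2026).

\end{thebibliography}

\end{document}
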